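\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\begin{document}

\title{The Value of Multi-Product Personalized Pricing\\ under Log-Concave Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a multi-product firm can gain from personalized pricing when the joint distribution of valuations is log-concave, as it is in the probit model and in the mixed logit model with normal tastes. One price list earns at least $1/\e$ of the entire first-best surplus. This holds for any number of products, any correlation between valuations, any unit costs and any spread of prices, and the constant is tight. The list is the one that sells $1/\e$ of the efficient quantity of every product, and a linear program on simulated customers approximates its guarantee in polynomial time. More generally, for substitutes with $s$-concave demands the tight ratio is $(1+s)^{1/s}$. A firm that observes log-concave valuations and clusters its customers onto $K$ price lists loses a $\Theta(\ln K/K)$ fraction of the surplus in the worst case, again with no dependence on the number of products. We apply the bound to heterogeneous price sensitivities, non-linear pricing, mixed bundling, limited inventories and competition among multi-product firms.
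\end{abstract}

\section{Literature Review and Summary of Contributions}

Economists have compared discriminatory with non-discriminatory prices at least since \citet{pigou}. Firms that hold detailed customer data now face this comparison in practice. They need to know how much profit is lost by showing everyone the same prices, and how to find common prices that keep the loss small.

For one product the answers are well developed. The ratio of personalized to non-personalized profit has been bounded in terms of the number of segments \citep{malueg}, under concavity of segment profits \citep{bcw}, and in terms of statistics of the valuation distribution \citep{egh}. The classical benchmark is that one price earns $1/\e$ of the whole surplus when demand is log-concave. This follows from a bound of \citet{barlow}, and \citet{ar} give the corresponding constants for $s$-concave demand.

For several products, \citet{gb} prove that pricing along a fixed vector is within a factor $1+\ln\rho$ of personalized pricing under substitution conditions. Here $\rho$ measures the spread of the personalized prices. Their theorem needs no assumption on the shape of demand, but it gives nothing when valuations are normal, because $\rho$ is then infinite. For arbitrary joint distributions a logarithmic loss is essentially unavoidable. Uniform pricing is a logarithmic approximation \citep{aggarwal,guruswami}, the problem is almost logarithmically hard to approximate \citep{cckk}, and lotteries can beat price lists by an unbounded factor \citep{bckw,hartnisan}. Symmetry across products does not rescue uniform pricing either \citep{cui}. The standard positive results assume that valuations are independent across products. In that case the best price list can be approximated arbitrarily well \citep{bowers}, and for increasing hazard rates \citet{dry} and \citet{chms} together give a list that earns $1/(2\e)$ of the surplus. Independence, however, excludes the correlation that probit and mixed logit models are designed to capture.

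We show that the single-product constant holds unchanged for any number of products and any correlation, provided that the joint distribution is log-concave (Theorem~\ref{thm:main} and Corollary~\ref{cor:ru}). The prices can be computed efficiently (Theorem~\ref{thm:alg}). We also find the exact rate at which clustering closes the remaining gap (Theorem~\ref{thm:cluster}). We are not aware of an earlier constant bound for this class, even against the best non-personalized profit.

The proof reduces all quantities in the same proportion and shows that the resulting one-dimensional market inherits the shape of the demand functions. Its ingredients have a history. \citet{cn} used the inequalities of \citet{prekopa} and \citet{borell} to derive the concavity properties of discrete choice demand. Lemma~\ref{lem:raise} is a form of the inverse monotonicity studied by \citet{bgh}. Integrating prices along a ray of quantities is the device of \citet{as}. \citet{av} identified demand systems for which a proportional reduction of the efficient quantities is exactly optimal. Our demand systems need not be of that kind.

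\section{One Price List versus Personalized Pricing}\label{sec:main}

A firm sells the products $N:=\{1,\ldots,n\}$ to customers whose type $j$ is drawn from a discrete or continuous distribution. Prices $p\in[0,\infty]^n$ are markups over unit costs. An infinite price withdraws the product, and $0\cdot\infty:=0$. Type $j$ has quasi-linear preferences, with demand vector $d^j(p)$ and consumer surplus $V_j(p)\ge0$, and yields the profit $R_j(p):=p'd^j(p)$. Let $d$, $V$ and $R$ be the averages of these functions over types, and define
$$\cR^*:=\sup_pR(p),\qquad \bar\cR:=\E\,\sup_pR_j(p),\qquad W:=V(0).$$
These are the non-personalized profit, the personalized profit and the first-best surplus. A customer who faces zero markups can still buy $d^j(p)$, so $V_j(0)\ge V_j(p)+R_j(p)$. Hence $\cR^*\le\bar\cR\le W$ however finely the types are defined. No selling mechanism with voluntary participation earns more than $W$. We call $q:=d(0)$ the vector of \emph{efficient quantities}. The words increasing and decreasing are meant weakly.

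\medskip\noindent{\bf Preview of the results}: If the products are substitutes and each $d_i$ is log-concave, the prices $\hat p$ that solve $d(\hat p)=q/\e$ satisfy $R(\hat p)\ge W/\e$. Both conditions hold whenever the vector of valuations has a log-concave density.

\medskip\noindent{\bf Assumption 0 (A0)}: $V$ is finite, continuous and decreasing on $[0,\infty]^n$, and vanishes when all products are withdrawn. For each set of products on offer, $V$ is convex and continuously differentiable in their prices, with gradient $-d$.

\medskip\noindent{\bf Assumption 1 (A1)}: $d_i(p)$ is increasing in $p_k\in[0,\infty]$ for all $k\ne i$.

\medskip
A0 collects regularity properties of consumer surplus. A1 is property P1 of \citet{gb}, imposed only on aggregate demand. To state the shape condition, fix $s\in(-1,1]$ and let
$$\ell(x):=\frac{1-x^s}{s},\qquad \beta:=(1+s)^{1/s},$$
with $\ell(x):=-\ln x$ and $\beta:=\e$ when $s=0$. The function $\ell$ is strictly decreasing, and
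\begin{equation}\label{eq:mean}
\int_0^1\ell(x)\,dx=\frac1{1+s}=\ell(1/\beta).
\end{equation}

\noindent{\bf Assumption 2 (A2)}: For each set of products on offer, every $d_i$ is $s$-concave in their prices. That is, the set where $d_i>0$ is convex and $\ell(d_i(p))$ is convex on it.

\medskip
For $s=0$, A2 says that each $d_i$ is log-concave. It does not ask that $R$ be concave or even unimodal.

For a vector of quantities $y\ge0$ define
$$\Phi(y):=\inf_p\{V(p)+y'p\},$$
which can be read as the largest surplus available from at most $y_i$ units of each product $i$. Convexity and continuity give $V(p)+q'p\ge V(0)$ for all $p$, so $\Phi(q)=W$. Call $y$ \emph{attainable} if $y\le d(p^0)$ for some price vector $p^0$. The vector $q$ is attainable. Withdrawing the products with $y_i=0$ leaves $\Phi(y)$ unchanged because $V$ is decreasing, and it keeps $y$ attainable by A1. We always withdraw those products, so we may take $y>0$ and all remaining prices finite.

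\begin{lemma}\label{lem:raise}
Suppose that A0 and A1 hold and that $0<z\le d(p^0)$. Then $d(p)=z$ for some $p\ge p^0$.
\end{lemma}
\begin{proof}
Since $V\ge0$ and $z>0$, the function $V(p)+z'p$ has a minimizer $p$ on $\{p\ge p^0\}$. The first order conditions give $d_i(p)\le z_i$, with equality if $p_i>p^0_i$. If $p_i=p_i^0$, then A1 gives $d_i(p)\ge d_i(p^0)\ge z_i$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that A0--A2 hold and that $y$ is attainable. Then $d(p)=y/\beta$ has a solution $p\ge0$, and every such solution satisfies $R(p)\ge\Phi(y)/\beta$. In particular, the choice $y=q$ gives
$$\bar\cR\le W\le\beta\,\cR^*.$$
For every $s$ there is a market with $\bar\cR=\beta\cR^*$.
\end{thm}

\begin{proof}
Let $\phi(\lambda):=\Phi(\lambda y)$ for $\lambda\ge0$, and let
$$g(\lambda):=\sup\{y'p:\ p\ge0,\ d(p)\ge\lambda y\},\qquad 0<\lambda\le1.$$
By Lemma~\ref{lem:raise}, the equation $d(p)=\lambda y$ has a solution, and the supremum is unchanged if it is taken over such solutions only.

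We first show that $g$ integrates to $\Phi(y)$. As an infimum of affine functions, $\phi$ is concave. For every $p$ we have $0\le\phi(\lambda)\le V(p)+\lambda y'p$, and $\inf V=0$. Hence $\phi(0)=0$ and $\phi$ is continuous at zero. If $d(p)=\lambda y$, then $p$ minimizes the convex function $V(p)+\lambda y'p$, and so
$$\phi(\mu)\le V(p)+\mu\,y'p=\phi(\lambda)+(\mu-\lambda)\,y'p\qquad\text{for all }\mu\ge0.$$
Thus $y'p$ is a supergradient of $\phi$ at $\lambda$. The supergradients at $\lambda>0$ form a compact interval, so $g(\lambda)$ is finite and is also a supergradient. It follows that
\begin{equation}\label{eq:int}
\Phi(y)=\phi(1)-\phi(0)=\int_0^1g(\lambda)\,d\lambda .
\end{equation}

We next show that $g$ is a concave function of $\ell(\lambda)$. Suppose that $d(p^1)\ge\lambda_1y$ and $d(p^2)\ge\lambda_2y$. For $t\in[0,1]$ let $p:=(1-t)p^1+tp^2$, and define $\lambda$ by $\ell(\lambda)=(1-t)\ell(\lambda_1)+t\ell(\lambda_2)$. Since $\ell(x/y_i)$ is an increasing affine function of $\ell(x)$, A2 gives
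$$\ell(d_i(p)/y_i)\le(1-t)\,\ell(d_i(p^1)/y_i)+t\,\ell(d_i(p^2)/y_i)\le\ell(\lambda)$$
for every $i$. Hence $d(p)\ge\lambda y$, and $g(\lambda)\ge(1-t)y'p^1+ty'p^2$. Taking suprema over $p^1$ and $p^2$ shows that $g\circ\ell^{-1}$ is concave.

Jensen's inequality, together with \eqref{eq:mean} and \eqref{eq:int}, now yields
\begin{equation}\label{eq:key}
\Phi(y)=\int_0^1(g\circ\ell^{-1})(\ell(\lambda))\,d\lambda\le(g\circ\ell^{-1})\Big(\frac1{1+s}\Big)=g(1/\beta).
\end{equation}
Concavity of $g\circ\ell^{-1}$ also makes $g$ continuous on $(0,1)$. Therefore $\phi$ is differentiable there, and $g(\lambda)$ is its only supergradient. Every solution of $d(p)=y/\beta$ thus has $y'p=g(1/\beta)$, and
$$R(p)=y'p/\beta\ge\Phi(y)/\beta .$$

For tightness, take one product. Let each type be a known willingness to pay, distributed as $\ell(U)$ with $U$ uniform on $(0,1)$. Then $\ell(d(p))=p$ wherever $d>0$, so A0--A2 hold, and $\bar\cR=W=1/(1+s)$. The price $\ell(\lambda)$ earns $\lambda\ell(\lambda)$, which is largest at $\lambda=1/\beta$. Hence $\cR^*=W/\beta$.
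\end{proof}

We now give a condition on preferences that implies the assumptions. In a \emph{random utility model} a customer has a vector $v\in\mathbb R^n$ of valuations net of unit costs, with finite mean. She picks the $i\in N\cup\{0\}$ that maximizes $v_i-p_i$, where $v_0=p_0=0$, and she buys when indifferent. Her surplus is $u_p(v):=\max_{i\in N\cup\{0\}}(v_i-p_i)$. We write $h:=u_0(v)$, so that $W=\E h$. The model has \emph{no ties} if $v_i-v_k$ has no atoms for any distinct $i,k\in N\cup\{0\}$.

The law $\mu$ of $v$ is \emph{$s$-concave} if
$$\mu((1-t)A+tB)\ge\big((1-t)\mu(A)^s+t\mu(B)^s\big)^{1/s}$$
for all $t\in[0,1]$ and all Borel sets $A,B$ of positive measure. For $s=0$ the right side is $\mu(A)^{1-t}\mu(B)^t$, and we call the law log-concave. Affine maps preserve this property. We use the following facts from \citet{prekopa} and \citet{borell}. A law with a log-concave density is log-concave. The uniform law on a convex body in $\mathbb R^k$ is $1/k$-concave. The multivariate Student law with $\nu$ degrees of freedom is $(-1/\nu)$-concave. An $s$-concave law on the line is a point mass or has a density.

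\begin{prop}\label{prop:ru}
A random utility model with an $s$-concave law and no ties satisfies A0--A2.
\end{prop}

\begin{cor}\label{cor:ru}
Every random utility model with an $s$-concave law satisfies $\bar\cR\le W\le\beta\cR^*$. In particular, under log-concave valuations personalization raises profit by a factor of at most $\e$.
\end{cor}

Both proofs are in the Appendix. The ratio is $(1+1/k)^k$ when $v$ is an affine image of a uniform law on a $k$-dimensional convex body. It is $(1-1/\nu)^{-\nu}$ for Student valuations with $\nu>1$. The assumption must be placed on the joint law: the Appendix gives markets with identical exponential marginals in which $W/\cR^*$ is unbounded.

For the rest of this section let $s=0$, and let $\hat p$ solve $d(\hat p)=q/\e$. In the language of \citet{gb}, $\hat p$ is a single factor with guarantee $\e$. The next lemma describes the market along this factor. Put $Q:=q'\hat p$ and $H(\alpha):=\hat p'd(\alpha\hat p)$.

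\begin{lemma}\label{lem:tail}
Under A0--A2 with $s=0$, the function $H$ is decreasing and $V(\alpha\hat p)=\int_\alpha^\infty H(t)\,dt$ for all $\alpha\ge0$. Moreover $W\le Q\le\e W$, and
$$V(\alpha\hat p)\le H(\alpha)\le Q\e^{-\alpha}\qquad\text{for all }\alpha\ge1.$$
\end{lemma}
\begin{proof}
If $\hat p_i=0$, A1 would give $d_i(\hat p)\ge q_i$. So $\hat p>0$, and $V(\alpha\hat p)\to0$ as $\alpha\to\infty$. The first two claims follow because $V(\alpha\hat p)$ is convex in $\alpha$ with derivative $-H(\alpha)$. Next, $R(\hat p)=Q/\e$ lies between $W/\e$ and $W$. Finally, the concave function $\alpha\mapsto\ln d_i(\alpha\hat p)$ falls by exactly one on $[0,1]$. Hence $d_i(t\hat p)\le \e^{\alpha-t}d_i(\alpha\hat p)$ for $t\ge\alpha\ge1$, and so $H(t)\le\e^{\alpha-t}H(\alpha)$. Integrating over $t\ge\alpha$ gives $V(\alpha\hat p)\le H(\alpha)$. The same inequality started at $\alpha=1$ gives $H(t)\le Q\e^{-t}$.
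\end{proof}

We now turn to computation. The vector $\hat p$ minimizes the convex function $V(p)+q'p/\e$. When $V$ is replaced by a sample average this becomes a linear program, as in the demand inversion method of \citet{cgs}. A rarely bought product may carry much of the surplus, so we draw a separate sample for each product.

\begin{thm}\label{thm:alg}
Let $v$ be log-concave with no ties, and let $0<\eps\le1/10$. Suppose that for each $i$ we know $\pi_i:=\Pr(v_i>0)$ and can sample $v$ conditional on $v_i>0$. Then $O(n^4\eps^{-4}\ln(2n))$ draws per product and one linear program produce, with probability at least $0.99$, a price list that earns at least $(1/\e-4\eps)W$.
\end{thm}

The sample size does not depend on the scale of the valuations, their correlation or the purchase probabilities. The proof is in the Appendix.

\section{Clustering Consumer Types}\label{sec:cluster}

Suppose that the firm observes each customer's valuations, so that $\bar\cR=W$, but can maintain only $K$ price lists. It partitions the customers into $K$ clusters and shows each cluster its own list. Let $\cR_K$ be the best profit of this kind. Clusters built from similar price vectors would seem to require $K$ to grow with $n$. The next theorem shows that $K$ need not grow.

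\begin{thm}\label{thm:cluster}
Let $K\ge2$. Every log-concave random utility model with no ties satisfies
$$W-\cR_K\le44\,\frac{\ln K}{K}\,W.$$
There is such a model with $\lceil\ln K\rceil$ products in which $W-\cR_K\ge\dfrac{\ln K}{1400K}\,W$.
\end{thm}

\begin{proof}
Let $\eps:=4\ln K/K$. The upper bound is trivial unless $\eps\le1/10$, which we assume. Put $r:=1+\eps$. Then $K\ge4\eps^{-1}\ln(1/\eps)$, so $r^K\ge\eps^{-3}$.

The lists are shifted geometric grids, in the spirit of \citet{hm}. For $k=0,\ldots,K-1$, list $k$ prices product $i$ at the smallest number $r^m\ge\eps\hat p_i$ such that $m$ is an integer and $m\equiv k\pmod K$. Consider a customer with $h>0$ and favorite product $i$. Let $x=r^m$ be the largest integer power of $r$ not exceeding $(1-\eps)h$, so that $x\ge(1-2\eps)h$. Assign her to the list $k\equiv m\pmod K$. Suppose that
\begin{enumerate}
\item[(a)] $x\ge\eps\hat p_i$, and
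\item[(b)] every product priced below $x$ on her list is worth less than $\eps h$ to her.
\end{enumerate}
By (a) the price of $i$ is at most $x$, so $i$ gives her a surplus of at least $\eps h$. By (b) every product priced below $x$ gives her less. She therefore pays at least $x$.

Product $i$ is the favorite with probability $q_i$, so $\E[x;\text{ (a) fails}]\le\eps Q$. If (b) fails, some product $l$ has $v_l\ge\eps h$ and a price of at most $xr^{-K}\le\eps^3h$. That price is at least $\eps\hat p_l$, so $\hat p_l\le\eps^2h$. With $\alpha:=1/(2\eps)$ we obtain $u_{\alpha\hat p}(v)\ge\eps h/2$. By Lemma~\ref{lem:tail},
$$\E[x;\text{ (b) fails}]\le\frac2\eps\,V(\alpha\hat p)\le\frac2\eps\,Q\,\e^{-1/(2\eps)}\le2\eps Q,$$
where the last step uses $\eps\le1/10$. Since $Q\le\e W$, we conclude that
$$\cR_K\ge(1-2\eps)W-3\eps Q\ge(1-11\eps)W .$$

For the lower bound let $n:=\lceil\ln K\rceil$, let $z$ be a standard exponential variable, and put
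$$v_{t+1}:=\e^{t}(1+z-t),\qquad t=0,\ldots,n-1.$$
This quality ladder is an affine image of $z$, so it is log-concave, and it has no ties. The valuations are tangents to $\e^z$. Hence $h\le\e^z$ always, and $h\ge\e^z/2$ on $[0,n]$. The customers with $z>n$ contribute $3/\e$ to $W$, so $n/2\le W\le3n$.

Let $\delta:=n/(2\e^4K)\le1/2$. Say that a list \emph{captures} $z\in[0,n]$ if this customer pays at least $(1-\delta)h$ under it. She then keeps a surplus of at most $\delta\e^z$. The product $t+1$ that she buys is worth at least $\e^z/4$ to her, which forces $t\ge z-3$. If the same list captures $z+\Delta$ with $\Delta>0$, that customer could buy the same product and keep at least $\e^{z-3}\Delta$. Therefore $\e^{z-3}\Delta\le\delta\e^{z+\Delta}$, that is,
$$\Delta\e^{-\Delta}\le\frac n{2\e K}.$$
For $1\le\Delta\le n$ the left side is at least $n\e^{-n}>n/(\e K)$. So $\Delta<1$, and then $\Delta\le n/(2K)$. The $K$ lists together thus capture a subset of $[0,n]$ of length at most $n/2$. On the rest the firm loses at least $\delta h$, and $h\e^{-z}\ge1/2$. The total loss is at least $\delta n/4\ge\delta W/12\ge W\ln K/(24\e^4K)$, and $24\e^4<1400$.
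\end{proof}

The ladder also shows that the choice of factor matters. A uniform price $x$ earns at most $x\Pr(\e^z\ge x)\le1$, whereas $\hat p$ earns at least $n/(2\e)$.

\section{Applications}

We now apply the bounds to specific demand models and selling environments.

\subsection{Probit and Mixed Logit}

Let $v_i=x_i'b+\xi_i-\xi_0-c_i$. Here $x_i$ is a vector of product characteristics, $c_i$ is the unit cost, and the taste vector $b$ is normal or has any other log-concave law. The shocks $\xi$ are independent of $b$. They are independent Gumbel variables in the mixed logit model, and jointly normal with a non-singular covariance matrix in the probit model. In both cases $(b,\xi)$ is log-concave and $v$ is an affine image of it. Corollary~\ref{cor:ru} gives $\bar\cR\le\e\cR^*$, whatever the firm observes about $b$ and $\xi$.

The constant cannot be improved within the probit model. For one product with $v\sim N(-t,1)$, the probability $\Pr(tv>x\mid v>0)$ is at most $\e^{-x}$ and converges to $\e^{-x}$ as $t\to\infty$. Hence $W/\cR^*\to\e$. In the probit model the inputs to Theorem~\ref{thm:alg} require only normal tail probabilities and draws from normal and univariate truncated normal laws.

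So far all customers have had the same price coefficient. With zero unit costs, a random coefficient that is independent of tastes multiplies all valuations by a common random number. The resulting law need not be log-concave, but Lemma~\ref{lem:tail} can be combined with the integration argument of \citet{gb}. Write $\cR^f:=\sup_{\alpha>0}R(\alpha f)$.

\begin{cor}
Let $v=\tau w$, where $w$ is log-concave with no ties and $\tau\in[1,\rho]$ is independent of $w$. Let $f$ be the vector $\hat p$ of the market $w$. Then $\bar\cR\le W\le(1+\e+\ln\rho)\,\cR^f$.
\end{cor}
\begin{proof}
Let $H$ and $Q$ refer to the market $w$, and put $\tilde H(\alpha):=\E H(\alpha/\tau)$. The prices $\alpha f$ earn $\alpha\tilde H(\alpha)\le\cR^f$, and $W=\int_0^\infty\tilde H$. Since $H$ is decreasing,
$$\int_0^1\tilde H\le Q=\e H(1)\le\e\tilde H(1)\le\e\cR^f.$$
Next, $\int_1^\rho\tilde H\le\cR^f\ln\rho$. Finally, Lemma~\ref{lem:tail} gives
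$$\int_\rho^\infty\tilde H=\E\Big[\tau\int_{\rho/\tau}^\infty H\Big]\le\E[\tau H(\rho/\tau)]\le\rho\tilde H(\rho)\le\cR^f.\qedhere$$
\end{proof}

In this bound $\rho$ is the spread of price sensitivities alone. Differences in tastes, however large, add only a constant. The term $\ln\rho$ is necessary, as one sees from a single product with $w$ close to $1$ and $\Pr(\tau\ge x)=1/x$ on $[1,\rho]$.

\subsection{Non-Linear Pricing and Mixed Bundling}

Let $X\subset\mathbb R^k$ be any finite set of offers. A customer with tastes $b$ values offer $x$ at $x'b$, the firm supplies it at an arbitrary cost $c(x)$, and the customer takes at most one offer. For mixed bundling, $X$ consists of the incidence vectors of the feasible bundles. For non-linear pricing, $b$ lists the marginal values of successive units and $X$ consists of the vectors $(1,\ldots,1,0,\ldots,0)$.

\begin{cor}
If $b$ has an $s$-concave law, some price schedule on $X$ earns at least
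$$\frac1\beta\;\E\max\Big\{0,\ \max_{x\in X}\,(x'b-c(x))\Big\}.$$
\end{cor}
\begin{proof}
The vector $(x'b-c(x))_{x\in X}$ is an affine image of $b$, so Corollary~\ref{cor:ru} applies.
\end{proof}

For log-concave tastes, one deterministic schedule therefore earns $1/\e$ of what any personalized mechanism with lotteries can earn. The unbounded gaps of \citet{bckw} and \citet{hartnisan} cannot occur in this class.

\subsection{Limited Inventories}

Suppose that the firm holds $k_i$ units of product $i$ and meets customers $t=1,\ldots,T$ in a known order. Their valuation vectors are independent of each other. Each has its own $s$-concave law with no ties. Let $W^{\rm off}$ be the expected surplus of the best assignment of units to customers in hindsight.

\begin{cor}
There is a policy that posts to each customer a price list, depending only on $t$, the remaining stock and the firm's own randomization, and earns at least $W^{\rm off}/(\beta+1)$.
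\end{cor}

The proof combines Theorem~\ref{thm:main} with the offering rule of \citet{alaei} and a repricing step like that of \citet{crtt}.

\begin{proof}
Let $z^t_i$ be the probability that the best assignment gives product $i$ to customer $t$, so $\sum_tz_i^t\le k_i$. For every $p$, the expected value assigned to $t$ is at most $V_t(p)+p'z^t$. Hence $W^{\rm off}\le\sum_t\Phi_t(z^t)$. Let $p^0$ minimize $V_t(p)+p'z^t$, and put $y^t:=d^t(p^0)$. The first order conditions give $y^t\le z^t$, with equality wherever $p_i^0>0$. Thus $y^t$ is attainable and $\Phi_t(y^t)=\Phi_t(z^t)$. Theorem~\ref{thm:main} provides prices $p^t$ with $d^t(p^t)=y^t/\beta$ and profit at least $\Phi_t(z^t)/\beta$.

Let $\gamma:=\beta/(\beta+1)$. We arrange, by induction on $t$, that product $i$ is sold to customer $t$ with probability $\gamma y^t_i/\beta$. Its expected sales before $t$ are then at most $\gamma k_i/\beta$. By Markov's inequality it is in stock with probability $a_{it}\ge1-\gamma/\beta=\gamma$. If it is in stock and $y^t_i>0$, offer it with probability $\gamma/a_{it}$, so that it is offered with probability $\gamma$ overall. By A1 and Lemma~\ref{lem:raise}, the prices of the offered products can be raised from $p^t$ so that each has demand exactly $y^t_i/\beta$. This completes the induction. Every sale is at a price of at least $p_i^t$, so the profit is at least $(\gamma/\beta)\sum_t\Phi_t(z^t)$.
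\end{proof}

\subsection{Competition}

\citet{gb} suggest competition as a direction for bounds of this kind. Let the products be partitioned among any number of firms, each choosing non-negative markups for its own products.

\begin{cor}
Under A0--A2, every pure Nash equilibrium $p$ satisfies $W\le V(p)+\beta R(p)$. In particular, equilibrium welfare is at least $W/\beta$.
\end{cor}
\begin{proof}
Consider the firm that owns the set $S$. With $p_{-S}$ fixed, the function $V(\cdot,p_{-S})-V(\infty_S,p_{-S})$ and the demands $d_i$, $i\in S$, satisfy A0--A2. The firm plays a best response, so by Theorem~\ref{thm:main} its profit is at least
$$\frac{V(0_S,p_{-S})-V(\infty_S,p_{-S})}\beta\ge\frac{V(0_S,p_{-S})-V(p)}\beta .$$
Now lower the prices from $p$ to zero, one firm at a time. The gain in $V$ at each step is an integral of that firm's demands. By A1 these demands only fall when other prices have already been lowered. Hence
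$$V(0)-V(p)\le\sum_S\,[V(0_S,p_{-S})-V(p)]\le\beta R(p).\qedhere$$
\end{proof}

\section{Conclusions and Future Research}

Under log-concave valuations, the worst-case value of personalization is the same for many correlated products as for one, and a proportional reduction of the efficient quantities attains the bound. The results need quasi-linear preferences and a shape condition on aggregate demand. They do not cover general finite mixtures such as the latent class MNL, for which the bound of \citet{gb} remains the relevant one. Two questions are left open. The first is whether $\cR^*$ itself can be approximated arbitrarily well in polynomial time for log-concave valuations. The second is which constraints on bundles allow a constant fraction of the surplus to be earned with component prices alone.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:ru}]
The function $u_p(v)$ is convex, decreasing and continuous in $p$, and lies between $0$ and the integrable variable $h$. With no ties, the choice at any given $p$ is almost surely unique, and therefore almost surely constant near $p$. Dominated convergence then shows that $V=\E u_p(v)$ is continuous and has the continuous gradient $-d$. This is A0. A customer who buys $i$ still does so when another price rises, which is A1.

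For A2, discard the withdrawn coordinates, which preserves $s$-concavity. Let $C_i:=\{v:\ v_i\ge0,\ v_i\ge v_k\text{ for all }k\}$. The customer buys $i$ exactly when $v\in p+C_i$, up to a null set, so $d_i(p)=\mu(p+C_i)$. Since $C_i$ is convex,
$$(1-t)(p^1+C_i)+t(p^2+C_i)=(1-t)p^1+tp^2+C_i .$$
The definition of an $s$-concave law now gives A2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ru}]
Each difference $v_i-v_k$ is $s$-concave, so it is constant or has no atoms. Whenever two valuations differ by a constant, withdraw the inferior product, or either one if they are equal. Also withdraw any product with a constant non-positive valuation. This does not change $W$. If no ties remain, apply Proposition~\ref{prop:ru} and Theorem~\ref{thm:main}.

Otherwise exactly one product $i$ has a constant valuation $c>0$. The market $(v_k-c)_{k\ne i}$ has no ties and has surplus $W-c$, so some prices $\tilde p$ earn at least $(W-c)/\beta$ in it. Price $i$ at $c$ and every other product $k$ at $c+\tilde p_k$. All customers buy, and the profit is at least $c+(W-c)/\beta\ge W/\beta$.
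\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Ignore the products with $\pi_i=0$. Let $C_i$ be the cone defined above, so that $q_i=\mu(C_i)$ and $V(p)=\sum_i\E[u_p(v)1_{C_i}]$. Draw $M$ vectors conditional on $v_i>0$ for each $i$, and write $\hat\E_i$ for the average over these draws. Define
$$\hat q_i:=\pi_i\hat\E_i1_{C_i},\qquad\hat V(p):=\sum_i\pi_i\hat\E_i[u_p(v)1_{C_i}],\qquad y_i:=(\hat q_i-\eta\pi_i)^+,$$
where $\eta:=\eps^2/(4n^2)$. Withdraw the products with $y_i=0$. With $\lambda:=1/\e-\eps$, let $p$ minimize $\hat V(p)+\lambda y'p$ over $p\ge0$. This is a linear program with one variable for each price and each draw. Post the prices $\tilde p:=(1-\eps)p$.

\emph{Sampling error.} A non-negative log-concave variable has a second moment of at most twice its squared mean \citep{barlow}. Since $\E v_i^+\le W$, this gives
\begin{equation}\label{eq:mom}
\E[(v_i^+)^2]\le2W^2/\pi_i .
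\end{equation}
We use a standard uniform bound \citep[Theorems 2.6.7 and 2.14.1]{vw}. If a class of functions is bounded in absolute value by $F$ and its subgraphs have VC dimension at most $n$, then the expected supremum of the error of $M$-sample averages is at most $C\sqrt{n\,\E F^2/M}$, for an absolute constant $C$.

The functions $u_p1_{C_i}$ are bounded by $v_i^+$. A point $(v,t)$ with $t<0$ lies in all of their subgraphs, and a point with $t\ge0$ and $v\notin C_i$ lies in none. Any other point lies outside the subgraph for $p$ exactly when $v_k-t\le p_k$ for all $k$. Lower orthants in $\mathbb R^n$ have VC dimension $n$, so the bound applies. Summing it over $i$ and using \eqref{eq:mom} gives $\E\sup_p|\hat V(p)-V(p)|\le C\sqrt2\,n^{3/2}W/\sqrt M$. By the inequalities of Markov and Hoeffding, $M=O(n^4\eps^{-4}\ln(2n))$ ensures that, with probability at least $0.99$,
$$\sup_p|\hat V(p)-V(p)|\le\eps^2W/2\qquad\text{and}\qquad|\hat q_i-q_i|\le\eta\pi_i\quad\text{for all }i.$$
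We assume these inequalities from now on.

\emph{The target quantities.} We have $0\le q_i-y_i\le2\eta\pi_i$, so $y$ is attainable. In the following sums omit the terms with $q_i=0$. For any price vector $x$ we have $u_x(v)\ge\sum_i(y_i/q_i)(v_i-x_i)1_{C_i}$ almost surely. Hence $\Phi(y)\ge\sum_i(y_i/q_i)\E[v_i1_{C_i}]$. By the Cauchy--Schwarz inequality and \eqref{eq:mom},
$$W-\Phi(y)\le\sum_i\frac{q_i-y_i}{q_i}\sqrt{\frac{2q_iW^2}{\pi_i}}\le\sum_iW\sqrt{\frac{2(q_i-y_i)}{\pi_i}}\le2n\sqrt\eta\,W=\eps W .$$

\emph{The profit.} Let $\phi$ and $g$ be as in the proof of Theorem~\ref{thm:main}. The sampling bound gives
\begin{equation}\label{eq:near}
V(p)+\lambda y'p\le\phi(\lambda)+\eps^2W .
\end{equation}
Therefore $\phi(1/\e)\le\phi(\lambda)+\eps^2W+\eps y'p$. Concavity and \eqref{eq:key} give $\phi(1/\e)-\phi(\lambda)\ge\eps g(1/\e)\ge\eps(1-\eps)W$. It follows that $y'p\ge(1-2\eps)W$.

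Since $V(\tilde p)+\lambda y'\tilde p\ge\phi(\lambda)$, inequality \eqref{eq:near} also gives $V(\tilde p)-V(p)\ge\eps\lambda y'p-\eps^2W$. By convexity, $V(\tilde p)-V(p)\le(p-\tilde p)'d(\tilde p)=\eps R(\tilde p)/(1-\eps)$. Hence
$$R(\tilde p)\ge(1-\eps)\big(\lambda(1-2\eps)-\eps\big)W\ge(1/\e-4\eps)W.\qedhere$$
\end{proof}

\noindent{\bf Log-concave marginals are not enough.} Fix $\rho\ge2$ and $n\ge\e\rho^2$. Let $F$ be the shifted exponential law with scale $\rho$ that puts mass $1/\rho$ on $(0,\infty)$, where its density is $\rho^{-2}\e^{-x/\rho}$. Half of the customers pick one product uniformly at random and value it according to the density proportional to $x^{-2}$ on $[1,\rho]$. They draw their other valuations from $F$ conditioned on being negative. To each marginal these customers contribute a density of at most $1/n$ on $[1,\rho]$ and a mass of less than $1/2$ on the negative axis, so their contribution is dominated by $F$. The other half have one common valuation for all products, drawn from the normalized remainder of $F$. Every marginal is then exactly $F$.

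The second group has a total surplus of at most $\int x^+dF=1$. The first group yields a profit of at most $1/2$ under any price list and has a surplus of at least $(\ln\rho)/2$. Hence $W/\cR^*\ge(\ln\rho)/3$.

\end{document}
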